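\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem*{problem}{Problem}
\newcommand{\R}{\mathbb R}
\newcommand{\cL}{\mathcal L}
\newcommand{\cI}{\mathcal I}
\newcommand{\cC}{\mathcal C}
\newcommand{\tG}{\widetilde G}
\newcommand{\eps}{\varepsilon}
\newcommand{\fm}{\mathfrak m}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\adj}{\operatorname{adj}}

\begin{document}
\title{Optimal Stability for Drift and Diffusion Point Sources in Stochastic Parabolic Equations from Partial Boundary Data}
\author{Claude}
\date{Autonomous unpublished manuscript}
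\maketitle

\begin{abstract}
We study the recovery of finitely many drift and diffusion point sources in a stochastic parabolic equation from the $L^2$ trace of the solution on an arbitrary open part of the boundary. The coefficients are smooth and variable, the initial state may be unknown, and the sources need not switch off. In every dimension $n\ge2$ the drift locations are Lipschitz stable, with a constant of order $\delta^{2-2N}$ for $N$ sources at mutual distances at least $\delta$. If the initial state is known or the coefficients are analytic, drift strengths bounded in $H^s$ are recovered from an error $\eps$ at the rate $|\log\eps|^{-2s}$ inside the observation interval and $|\log\eps|^{-s}$ up to its endpoints. Diffusion locations, and diffusion strengths before the final time, are Lipschitz stable in every dimension. All these exponents are optimal. The main tool is a family of adjoint probes with compact time support that vanish at prescribed points and remain bounded when the points collide.
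\end{abstract}

\noindent{\bf 2020 MR Subject Classification}: 35R30, 35R60

\section{Introduction}

A localized emission is described by where it takes place and by how its intensity varies in time. In practice one monitors only part of the boundary, the background state is uncertain, and the emission may still be going on when the measurements end. This paper determines how stably point emissions can be recovered under these three restrictions.

Let $G\subset\R^n$ be a bounded connected $C^2$ domain, let $\Gamma\subset\partial G$ be nonempty and relatively open, and let $T>0$. Set
\[
\cL u=-\dv(a\nabla u)+A\cdot\nabla u+\mu u,
\]
where $a,A,\mu$ are real and smooth on $\R^n$, and $a$ is symmetric and positive definite. Let $W$ be a real Brownian motion on a filtered probability space satisfying the usual conditions. We consider
\begin{equation}\label{model}
\begin{cases}
du+\cL u\,dt=\sum_k\lambda_k(t)\delta_{x_k}\,dt+\sum_l\gamma_l(t)\delta_{y_l}\,dW(t)&\text{in }(0,T)\times G,\\
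a\nabla u\cdot\nu=0&\text{on }(0,T)\times\partial G,\\
u(0)=u_0&\text{in }G.
\end{cases}
\end{equation}
Each sum is finite and runs over distinct points. The functions $u_0\in L^2(G)$ and $\lambda_k\in L^2(0,T)$ are deterministic, and the $\gamma_l$ are progressively measurable and square integrable. Appendix~\ref{app} recalls the notion of solution. We fix a compact set $K\subset G\cup\Gamma$ and assume that all sources lie in $K\cap G$. If $\Gamma=\partial G$, one may take $K=\overline G$.

\begin{problem}[Partial-data point-source problem]
Recover the locations and strengths in \eqref{model} from $u|_{(0,T)\times\Gamma}$.
\end{problem}

For the deterministic heat equation, uniqueness goes back to El Badia and Ha-Duong \cite{EH02}. The elliptic stability theory rests on solutions that vanish at all sources but one, an idea from \cite{EH00}. H\"older estimates appear in \cite{EE,RZ} and a Lipschitz estimate in \cite{Mor}. In the parabolic case, Huang, Jin, Kian and Triki \cite{HJKT} obtained Lipschitz stability for the location of one source, logarithmic stability for its strength, and H\"older stability for several locations in the plane. Qiu and Yu \cite{QY} allow a variable potential and use boundary controls. They treat nonnegative band-limited strengths that switch off, with data on the whole boundary.

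For uniqueness in stochastic source problems, see \cite{Lu,LLQW}. The closest work is that of L\"u and Wang \cite{LW}, who study \eqref{model} for $n\le3$, $a=I$, constant $A,\mu$ and known $u_0$. They prove Lipschitz stability for diffusion sources and for one drift location, and the rate $|\log\eps|^{-2}$ for one drift strength. For several drift sources with a nonzero weighted time average and $n\in\{2,3\}$, they recover the locations and that average. Their sources must switch off before time $T$. Their observation norm contains the $L^2$ norm on the whole of $(0,T)\times\partial G$, as well as first derivatives on $\Gamma$ at late times.

We compare a reference configuration (superscript $1$) with a competitor (superscript $2$), driven by the same Brownian motion. Their initial states and source counts may differ. The observation error is
\[
\eps=\Bigl(\mathbb E\int_0^T\!\!\int_\Gamma|u^1-u^2|^2\Bigr)^{1/2}.
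\]
With empty products equal to $1$, set
\[
\Pi_k^x=\prod_{i\ne k}|x_k^1-x_i^1|\prod_m|x_k^1-x_m^2|,\qquad
\Pi_l^y=\prod_{i\ne l}|y_l^1-y_i^1|\prod_m|y_l^1-y_m^2|.
\]
Constants $C,c>0$ may always depend on $G,\Gamma,K,T,\cL$ and the source counts. Further dependence is indicated in the statements.

The reference drift sources have to be visible in a weak norm. Any finite family of nonzero strengths meets the following requirement for suitable constants.

\begin{assumption}\label{A1}
There are $M,r>0$ such that $\|\lambda_k^1\|_{L^2(0,T)}\le M$ and $\|\lambda_k^1\|_{H^{-1}(0,T)}\ge r$ for every $k$.
\end{assumption}

To match the two configurations we need separation of the reference only.

\begin{assumption}\label{A2}
In the channel under consideration, the reference has $N\ge1$ sources at mutual distances at least $\delta\in(0,1]$, and the competitor has at most $N$ sources.
\end{assumption}

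\begin{theorem}[Drift locations]\label{T1}
Let $n\ge2$. Under Assumption~\ref{A1},
\begin{equation}\label{prodx}
\max_k\Pi_k^x\le C\eps.
\end{equation}
If also Assumption~\ref{A2} holds and $\eps\le c\delta^{2N-1}$, then the competitor has exactly $N$ drift sources, and for some permutation $\sigma$,
\begin{equation}\label{locx}
\max_k|x_k^1-x_{\sigma(k)}^2|\le C\delta^{2-2N}\eps.
\end{equation}
The constants depend on $M,r$, but not on $\delta$, the initial states or the competitor's strengths.
\end{theorem}

For the strengths, write $\ell=\log(3+\eps^{-1})$, with $\ell=\infty$ if $\eps=0$.

\begin{theorem}[Drift strengths]\label{T2}
Under all the hypotheses of Theorem~\ref{T1}, set $f_k=\lambda_k^1-\lambda_{\sigma(k)}^2$. Let $s>0$, $\max_k\|f_k\|_{H^s(0,T)}\le M$ and $\|u_0^1-u_0^2\|_{L^2(G)}\le M$. Suppose that either $u_0^1=u_0^2$ or the coefficients are real analytic near $K$. Then, for every interval $I\Subset(0,T)$,
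\begin{equation}\label{rates}
\|f_k\|_{L^2(I)}\le C_I\,\ell^{-2s},\qquad \|f_k\|_{L^2(0,T)}\le C\,\ell^{-s}.
\end{equation}
The constants depend on $s,M,r,\delta$.
\end{theorem}

For the diffusion channel, fix any $T_0\in(0,T)$ and put $\|\gamma\|_{T_0}^2=\mathbb E\int_0^{T_0}\gamma^2dt$. The sources may stay active after $T_0$.

\begin{theorem}[Diffusion sources]\label{T3}
Let $n\ge1$. With $C=C(T_0)$,
\begin{equation}\label{prody}
\max_l\|\gamma_l^1\|_{T_0}\Pi_l^y\le C\eps.
\end{equation}
If Assumption~\ref{A2} holds, $\min_l\|\gamma_l^1\|_{T_0}\ge r$ and $\eps\le c\delta^{2N-1}$, then the competitor has exactly $N$ diffusion sources, and for some permutation $\sigma$ and all $l$,
\begin{equation}\label{locy}
|y_l^1-y_{\sigma(l)}^2|\le C\delta^{2-2N}\eps,\qquad
\|\gamma_l^1-\gamma_{\sigma(l)}^2\|_{T_0}\le C\delta^{1-2N}\eps.
\end{equation}
Here $C,c$ depend on $T_0,r$.
\end{theorem}

\begin{theorem}[Optimality]\label{T4}
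Let $K$ have nonempty interior. The following lower bounds are attained by pairs with $u_0^1=u_0^2$ and arbitrarily small $\eps>0$ that satisfy the above hypotheses with fixed $M,r$.
\begin{enumerate}
\item[(a)] For every small $\delta$ and in either channel, the location error is at least $c\delta^{2-2N}\eps$. If $N\ge2$, the diffusion-strength error is at least $c\delta^{1-2N}\eps$. Here $c$ is independent of $\delta$.
\item[(b)] For every $s>0$ and nonempty open interval $I\Subset(0,T)$, there are pairs with $\|f_1\|_{L^2(I)}\ge c\ell^{-2s}$, and pairs with $\|f_1\|_{L^2(0,T)}\ge c\ell^{-s}$.
\end{enumerate}
Moreover, the strength estimate in \eqref{locy} is false for $T_0=T$.
\end{theorem}

\begin{remark}[Comparison with full-boundary stability]
Theorems~\ref{T1}--\ref{T3} dispense with the data outside $\Gamma$, the derivatives of the data, the switch-off condition, the constancy of the coefficients and the bound $n\le3$ in \cite{LW}. For several drift sources, no prescribed moment has to be nonzero, and the complete strengths are recovered. The single-source hypothesis of \cite{LW} implies Assumption~\ref{A1}, because $H^s\subset L^2$ is compact. So does their moment condition together with an $L^2$ bound, as one sees by approximating the weight in $L^2$ by a function in $H_0^1$. Their logarithmic estimate is contained in Remark~\ref{zero}, and Theorem~\ref{T4} shows that its exponent is sharp.
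\end{remark}

\begin{remark}[Scope]
Two statements of \cite{LW} are not included here, because they fail in the present setting. One concerns a single drift source for $n=1$; see Remark~\ref{nec}. The other is the multiple drift location estimate without an upper bound on the reference strengths; without switch-off, these could concentrate near $T$. We do not prove \eqref{rates} when the coefficients are nonanalytic and the initial states also differ. Our constants come from compactness arguments and are not explicit, apart from the powers of $\delta$. These powers are the ones known from super-resolution of clustered spikes \cite{BGY}.
\end{remark}

The separation of the channels and the passage from product estimates to a matching follow \cite{LW}. The new part is the construction of the probes. We use adjoint solutions that vanish at both ends of the time interval, so that they do not see the initial state, as in Lions' method of sentinels \cite{Lions}. Such solutions can be convolved in time. Cramer's rule in the convolution algebra then turns approximate interpolation into exact annihilation, and an induction over clusters keeps the probes bounded when points collide.

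Section~\ref{S2} separates the channels and converts the data into interior data. Sections~\ref{S3} and~\ref{S4} treat the drift locations and strengths, Section~\ref{S5} the diffusion sources, and Section~\ref{S6} optimality. Appendix~\ref{app} lists the standard facts (F1)--(F5) that we use.

\section{Channel separation and boundary-to-interior estimates}\label{S2}

Let $S_G$ and $\Phi_G$ be the Neumann semigroup and heat kernel of $\cL$ in $G$, and let $\cL^*v=-\dv(a\nabla v+Av)+\mu v$. For a measure $\fm$, write $\Phi_G\fm(t,x)=\int\Phi_G(t,x,y)\,d\fm(y)$. Set
\[
\bar v=\mathbb E(u^1-u^2),\qquad
\fm_t=\sum_l\gamma_l^1(t)\delta_{y_l^1}-\sum_m\gamma_m^2(t)\delta_{y_m^2}.
\]
Formula \eqref{mild}, It\^o's isometry and Tonelli's theorem give
\begin{equation}\label{split}
\eps^2=\|\bar v\|_{L^2((0,T)\times\Gamma)}^2+\mathbb E\int_0^T\|\Phi_G\fm_t\|_{L^2((0,T-t)\times\Gamma)}^2\,dt.
\end{equation}

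We enlarge $G$ across $\Gamma$. Write $G=\{\varrho<0\}$ with a $C^2$ defining function. Choose $0\le\eta\in C_c^\infty(\R^n)$ with $\supp\eta\cap\partial G\subset\Gamma$, positive on $K\cap\partial G$ and at some point of $\Gamma$. For small $\epsilon_0>0$, the set $\tG=\{\varrho<\epsilon_0\eta\}$ is a connected $C^2$ domain. It contains $G\cup K$ and coincides with $G$ near $\partial G\setminus\Gamma$. Fix a ball $\omega\Subset\tG\setminus\overline G$ and an open set $U$ with $K\subset U\Subset\tG\setminus\overline\omega$. From now on, $S$ and $\Phi$ refer to $\tG$.

For $h\in L^2(\R\times\tG)$ with bounded support, define
\[
\varphi_h(t)=\int_t^\infty S^*(t'-t)h(t')\,dt',\qquad\text{so that}\qquad(-\partial_t+\cL^*)\varphi_h=h.
\]
If $h$ is supported in $\R\times\omega$, then $\varphi_h$ is smooth on $\R\times U$ by (F1). On fixed bounded time intervals, each derivative is bounded there by $C\|h\|_{L^2}$. Consider
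\begin{equation}\label{w}
w(t)=S(t)w_0+\sum_j\int_0^t\Phi(t-t',\cdot,b_j)f_j(t')\,dt',
\end{equation}
where $w_0\in L^2(\tG)$, $b_j\in K$ and $f_j\in L^2(0,T)$. If $h\in L^2((0,T)\times\tG)$ vanishes for $x$ near the $b_j$, Fubini's theorem gives
\begin{equation}\label{dual}
\int_0^T\!\!\int_{\tG}wh=(w_0,\varphi_h(0))+\sum_j\int_0^Tf_j(t)\varphi_h(t,b_j)\,dt.
\end{equation}

\begin{lemma}[Boundary-to-interior estimate]\label{transfer}
Let $w$ be given by \eqref{w}, with the point sources of $\bar v$ and with $w_0=u_0^1-u_0^2$ extended by zero. Then
\[
\|w\|_{L^2((0,T)\times\omega)}^2+\mathbb E\int_0^{T_0}\|\Phi\fm_t\|_{L^2((0,T-T_0)\times\omega)}^2\,dt\le C\eps^2.
\]
\end{lemma}

\begin{proof}
Let $h\in L^2((0,\tau)\times\omega)$ with $\tau\le T$, and put $g=(a\nabla\varphi_h+A\varphi_h)\cdot\nu$ on $(0,T)\times\partial G$. By (F2), $\|g\|_{L^2}\le C\|h\|_{L^2}$, and $g$ vanishes outside $(0,\tau)\times\Gamma$. Since $h=0$ in $G$, Green's formula gives
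\[
(v,\varphi_h(t))_{L^2(G)}=\int_t^T\!\!\int_\Gamma\bigl(S_G(t'-t)v\bigr)\,g(t')\,dt',\qquad v\in L^2(G).
\]
Let $v$ tend to $\delta_y$, with $y\in G$. By (F1) we obtain
\[
\varphi_h(t,y)=\int_t^T\!\!\int_\Gamma\Phi_G(t'-t,\cdot,y)\,g(t')\,dt'.
\]
Together with \eqref{dual}, these identities show that $\iint_\omega wh=\iint_\Gamma\bar vg$. They also show that $\iint_\omega(\Phi\fm_t)h=\fm_t(\varphi_h(0))=\iint_\Gamma(\Phi_G\fm_t)g$. Take the supremum over $\|h\|_{L^2}\le1$, with $\tau=T$ and $\tau=T-T_0$ respectively, and use \eqref{split}.
\end{proof}

\section{Proof of the drift-location theorem}\label{S3}

In this section $n\ge2$. For a bounded interval $I=(t_-,t_+)$, let
\[
\mathcal P(I)=\{h\in L^2(I\times\omega):\varphi_h(t_-)=0\}.
\]
For $h\in\mathcal P(I)$ we call $\varphi_h$ a \emph{probe}. It vanishes for $t\notin I$. The time convolution of a probe with a compactly supported $L^1$ function is again a probe. Write
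\[
\partial_c^\alpha\varphi=\partial_x^\alpha\varphi(\cdot,c),\qquad \cI_m=\{\alpha\in\mathbb N_0^n:|\alpha|<m,\ \alpha_n\le1\}.
\]

\subsection{Approximate interpolation}

The first lemma is a Runge-type theorem, proved by the usual duality argument. For pointwise tracking in one dimension, compare \cite{ABM}.

\begin{lemma}\label{runge}
Let $c_1,\dots,c_q\in U$ be distinct and $m_1,\dots,m_q\ge1$. The families $(\partial_{c_i}^\alpha\varphi_h)_{i\le q,\,\alpha\in\cI_{m_i}}$, with $h\in\mathcal P(I)$, are dense in the corresponding product of copies of $L^2(I)$.
\end{lemma}

\begin{proof}
Let $(g_{i\alpha})$ be orthogonal to all these families. By interior regularity,
\[
\langle Y,h\rangle=\sum_{i,\alpha}\int_Ig_{i\alpha}\,\partial_{c_i}^\alpha\varphi_h\,dt,\qquad h\in C_c^\infty(I\times\tG),
\]
defines a distribution. Taking $h=(-\partial_t+\cL^*)\phi$ with $\phi\in C_c^\infty(I\times\tG)$ gives
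\begin{equation}\label{multi}
(\partial_t+\cL)Y=\sum_{i,\alpha}(-1)^{|\alpha|}g_{i\alpha}(t)\,\partial^\alpha\delta_{c_i}.
\end{equation}
The restriction of $Y$ to $I\times\omega$ is in $L^2$ and is orthogonal to $\mathcal P(I)$. By definition, $\mathcal P(I)$ is the orthogonal complement of the functions $S(\cdot-t_-)v|_{I\times\omega}$, $v\in L^2(\tG)$. Hence $Y=\lim_jS(\cdot-t_-)v_j$ in $L^2(I\times\omega)$ for some $v_j$. By (F3), these solutions converge in $L^2(\tG)$, locally uniformly in $I$, to a solution $Y'$ of the homogeneous equation.

The difference $Y-Y'$ is smooth off the lines $I\times\{c_i\}$ and vanishes on $I\times\omega$. The set $\tG\setminus\{c_1,\dots,c_q\}$ is connected, so by (F4) the difference is supported on these lines. Near $c_i$, and locally in time, it is therefore a finite sum $\sum_\beta Y_\beta(t)\partial^\beta\delta_{c_i}$.

Suppose that some $Y_\beta\ne0$. Among such indices, maximize first $|\beta|$ and then $\beta_n$. The coefficient of $\partial_n^2\partial^\beta\delta_{c_i}$ in $(\partial_t+\cL)(Y-Y')$ is then $-a_{nn}(c_i)Y_\beta\ne0$. This contradicts \eqref{multi}, in which $\alpha_n\le1$. Thus $Y=Y'$, and all the $g_{i\alpha}$ vanish.
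\end{proof}

\subsection{Colliding points}

Evaluations at colliding points become linearly dependent. We replace them by a larger family of conditions that stays well conditioned. Let $\mathcal H_m(c)$ be the space of polynomials $v$ of degree less than $m$ with $\sum_{i,j}a_{ij}(c)\partial_i\partial_jv=0$. It has a basis of homogeneous polynomials $P_\alpha(c,\cdot)$ of degree $|\alpha|$, dual to the functionals $\partial_0^\alpha$, $\alpha\in\cI_m$. The next proof uses isotropic directions, as in \cite{EH00,LW,Mor}.

\begin{lemma}\label{hermite}
Let $z_1,\dots,z_q\in\R^n$ be distinct and $m=m_1+\dots+m_q$. The functionals $\partial_{z_i}^\beta$, $\beta\in\cI_{m_i}$, are linearly independent on $\mathcal H_m(c)$.
\end{lemma}

\begin{proof}
Suppose that $\sum_i\sum_{j<m_i}q_{ij}(\partial)v(z_i)=0$ for all $v\in\mathcal H_m(c)$. Here $q_{ij}$ is homogeneous of degree $j$ and has degree at most one in the last variable. For $\theta'\in\R^{n-1}\setminus\{0\}$, the equation $a(c)\theta\cdot\theta=0$, with $\theta=(\theta',\theta_n)$, has two distinct nonreal roots $\theta_n$. If $\theta'$ avoids finitely many hyperplanes, then the numbers $\theta\cdot z_i$ are distinct for both roots.

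Fix $i$ and $j<m_i$. By Hermite interpolation there is a polynomial $Y$ in one variable, of degree less than $m$, such that $Y-(\cdot-\theta\cdot z_i)^j$ vanishes to order $m_i$ at $\theta\cdot z_i$ and $Y$ vanishes to order $m_{i'}$ at $\theta\cdot z_{i'}$ for $i'\ne i$. The real and imaginary parts of $Y(\theta\cdot z)$ lie in $\mathcal H_m(c)$, so $q_{ij}(\theta)=0$. Thus the affine function $q_{ij}(\theta',\cdot)$ has two zeros for a dense set of $\theta'$, and $q_{ij}=0$.
\end{proof}

Solve the equation $\partial_t\varphi=\cL^*\varphi$ for $\partial_n^2\varphi$ and differentiate repeatedly. This expresses each $\partial_c^\beta\varphi$ through time derivatives of the $\partial_c^\alpha\varphi$ with $\alpha_n\le1$ and $|\alpha|\le|\beta|$. The terms with $|\alpha|=|\beta|$ are those of the frozen equation defining $\mathcal H_m(c)$. Hence the spatial Taylor polynomial of a probe at $c\in U$, of degree $m-1$, has the form
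\begin{equation}\label{taylor}
\mathcal T\varphi(t,c+x)=\sum_{\alpha\in\cI_m}Q_\alpha(c,x,\partial_t)\,\partial_c^\alpha\varphi(t).
\end{equation}
Here $Q_\alpha(c,x,p)$ is a polynomial in $(x,p)$ that depends smoothly on $c$, and $Q_\alpha-P_\alpha$ contains only terms of degree greater than $|\alpha|$ in $x$.

A \emph{form} is a polynomial in $p$ whose coefficients are distributions with compact support in $U$. Applied to a function $v(x)$, it gives a polynomial in $p$. Applied to $\varphi(t,x)$, with $p=\partial_t$, it gives a function of $t$. In the next lemma all objects depend on a sequence index, which we suppress. Degrees in $p$ are bounded along the sequence, and limits and bounds are understood coefficientwise.

\begin{lemma}[Cluster lemma]\label{cluster}
Consider a sequence of sets $\cC\subset K$ of exactly $m$ points, with diameters $\rho\to0$ and base points $c\in\cC$ converging to $c^\infty$. Along a subsequence, there are polynomials $d,e_\alpha$ in $p$ and forms $\Lambda_\alpha=d\,\partial_c^\alpha+R_\alpha$, $\alpha\in\cI_m$, such that
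\begin{equation}\label{cb}
d\to1,\qquad |e_\alpha|\le C\rho^{m-1-|\alpha|},\qquad
|R_\alpha v|\le C\rho^{m-|\alpha|}\sup_{|x-c|\le2\rho}|\nabla^mv|
\end{equation}
for all smooth $v$. Moreover, if a probe $\varphi$ and a function $\psi\in C_c^\infty(\R)$ satisfy $\Lambda_\alpha\varphi=e_\alpha(\partial_t)\psi$ for all $\alpha\in\cI_m$, then
\begin{equation}\label{cv}
\varphi(\cdot,c)=\Bigl(\prod_{b\in\cC\setminus\{c\}}|c-b|\Bigr)\psi,\qquad \varphi(\cdot,b)=0\quad(b\in\cC\setminus\{c\}).
\end{equation}
\end{lemma}

\begin{proof}
We use induction on $m$. For $m=1$, take $d=e_0=1$ and $R_0=0$, with the convention $0^0=1$. Let $m\ge2$.

\emph{Step 1: splitting the cluster.}
Along a subsequence, the points of $(\cC-c)/\rho$ converge. They have distinct limits $z_1=0,z_2,\dots,z_q$, and $q\ge2$ because the rescaled diameter is $1$. This splits $\cC$ into clusters $\cC_i$ of $m_i<m$ points, with diameters $\rho_i=o(\rho)$. Give $\cC_1$ the base point $c$, and give the other clusters arbitrary base points. The induction hypothesis provides $\Lambda_\beta^i$ and $e_\beta^i$. With $v_\rho(z)=v(c+\rho z)$, the bounds \eqref{cb} for $\cC_i$ give
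\begin{equation}\label{lim}
\rho^{|\beta|}\Lambda_\beta^iv=\partial_{z_i}^\beta v_\rho+o(1)\|v_\rho\|_{C^m(B(0,2))}.
\end{equation}
By Lemma~\ref{hermite}, the functionals $\partial_{z_i}^\beta$ can be completed to a basis of $\mathcal H_m(c^\infty)^*$ by some of the $\partial_0^\alpha$, $\alpha\in\cI_m$. Let $\mathsf L$ be the column consisting of all the forms $\rho^{|\beta|}\Lambda_\beta^i$ and of the corresponding additional forms $\rho^{|\alpha|}\partial_c^\alpha$.

\emph{Step 2: defining the forms.}
Let $\mathsf M(p)$ be the square matrix with columns $\rho^{-|\alpha|}\mathsf LQ_\alpha(c,\cdot-c,p)$. We have $\rho^{-|\alpha|}Q_\alpha(c,\rho z,p)\to P_\alpha(c^\infty,z)$. By \eqref{lim}, $\mathsf M$ therefore converges to an invertible constant matrix $\mathsf M_0$. Put
\[
d=\frac{\det\mathsf M}{\det\mathsf M_0},\qquad
\mathsf N=\frac{\adj\mathsf M}{\det\mathsf M_0},\qquad
R_\alpha v=\rho^{-|\alpha|}\bigl(\mathsf N\mathsf L(v-\mathcal Tv)\bigr)_\alpha.
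\]
Then $d\to1$, the matrix $\mathsf N$ is bounded, and $\mathsf{NM}=\mathsf{MN}=d\cdot\mathrm{Id}$. Taylor's theorem gives
\[
\|(v-\mathcal Tv)_\rho\|_{C^m(B(0,2))}\le C\rho^m\sup_{|x-c|\le2\rho}|\nabla^mv|,
\]
which proves the bound on $R_\alpha$. For a probe, \eqref{taylor} gives $\mathsf L\mathcal T\varphi=\mathsf M\,(\rho^{|\alpha|}\partial_c^\alpha\varphi)_\alpha$. Consequently,
\begin{equation}\label{NL}
\rho^{|\alpha|}\Lambda_\alpha\varphi=(\mathsf{NL}\varphi)_\alpha.
\end{equation}

\emph{Step 3: prescribing the values.}
Let $\Pi'=\prod_{b\in\cC\setminus\cC_1}|c-b|\le\rho^{m-m_1}$. Let $\mathsf F$ be the column with entries $\Pi'\rho^{|\beta|}e_\beta^1$ in the rows of the forms $\rho^{|\beta|}\Lambda_\beta^1$, and zero in all other rows. Then $|\mathsf F|\le C\rho^{m-1}$, so $e_\alpha=\rho^{-|\alpha|}(\mathsf{NF})_\alpha$ satisfies \eqref{cb}.

Suppose that $\Lambda_\alpha\varphi=e_\alpha(\partial_t)\psi$ for all $\alpha$. By \eqref{NL}, $\mathsf N(\mathsf L\varphi-\mathsf F\psi)=0$. Multiplying by $\mathsf M$ gives $d(\partial_t)(\mathsf L\varphi-\mathsf F\psi)=0$. A nonzero differential operator with constant coefficients is injective on $C_c^\infty(\R)$, so $\mathsf L\varphi=\mathsf F\psi$. This means that $\Lambda_\beta^1\varphi=e_\beta^1(\partial_t)(\Pi'\psi)$ and $\Lambda_\beta^i\varphi=0$ for $i\ge2$. Now \eqref{cv} follows from the induction hypothesis, applied with $\Pi'\psi$ to $\cC_1$ and with $0$ to the other clusters.
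\end{proof}

\subsection{Annihilating probes}

\begin{proposition}\label{annih}
Let $J\ge0$, $\psi\in C_c^\infty(0,T)$ and $\eta>0$. There is $C=C(J,\psi,\eta)$ with the following property. For all distinct $b_0,\dots,b_J\in K$, with $\Pi=\prod_{j\ge1}|b_0-b_j|$, there is $h\in\mathcal P((0,T))$ such that
\[
\|h\|_{L^2}\le C,\qquad \varphi_h(\cdot,b_j)=0\quad(j\ge1),\qquad
\|\Pi^{-1}\varphi_h(\cdot,b_0)-\psi\|_{L^2}\le\eta.
\]
\end{proposition}

\begin{proof}
Arguing by contradiction, it suffices to construct bounded controls $h$ along a subsequence of any given sequence of configurations. We may assume that the points converge. Group them into clusters $\cC_i$ of $m_i$ points according to their distinct limits $c_i$, with $b_0$ as the base point of $\cC_1$.

List the forms given by Lemma~\ref{cluster} for all the clusters as $\Lambda_1,\dots,\Lambda_Q$. Let $e_\iota$ be the polynomial associated with $\Lambda_\iota$ if this form belongs to $\cC_1$, and let $e_\iota=0$ otherwise. By \eqref{cb}, the $e_\iota$ are bounded. Also, for each fixed probe, $\Lambda_\iota\varphi\to\Lambda_\iota^\infty\varphi$ uniformly, where the $\Lambda_\iota^\infty$ list the functionals $\partial_{c_i}^\alpha$, $\alpha\in\cI_{m_i}$.

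Choose $\tau>0$ and a mollifier $\varsigma\in C_c^\infty(-\tau,\tau)$ such that
\[
\supp\psi+[-Q\tau,Q\tau]\subset(0,T),\qquad \|\varsigma^{*Q}*\psi-\psi\|_{L^2}<\eta/2.
\]
By Lemma~\ref{runge}, we can fix $h_1,\dots,h_Q\in\mathcal P((-\tau,\tau))$ for which $\Lambda_\iota^\infty\varphi_{h_\kappa}$ is as close as we wish to $\delta_{\iota\kappa}\varsigma$ in $L^1(\R)$. Regard $\mathsf B=(\Lambda_\iota\varphi_{h_\kappa})_{\iota,\kappa}$ as a matrix over the commutative convolution algebra of finite measures. Its determinant is a continuous function of its entries. We may therefore arrange that, far along the sequence,
\[
\psi':=(\det\mathsf B)*\psi\quad\text{satisfies}\quad\|\psi'-\psi\|_{L^2}\le\eta.
\]
Define
\[
h=\sum_{\kappa,\iota}(\adj\mathsf B)_{\kappa\iota}*\bigl(e_\iota(\partial_t)\psi\bigr)*h_\kappa.
\]
These controls are bounded in $L^2$. Both $h$ and $\varphi_h$ have time support in $\supp\psi+[-Q\tau,Q\tau]$, so $h\in\mathcal P((0,T))$. Forms commute with time convolution, so Cramer's rule gives $\Lambda_\iota\varphi_h=e_\iota(\partial_t)\psi'$ for all $\iota$.

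By \eqref{cv}, $\varphi_h$ vanishes at $b_1,\dots,b_J$, and at $b_0$ it equals $\psi'\prod_{b\in\cC_1\setminus\{b_0\}}|b_0-b|$. It remains to multiply $h$ by the bounded factor $\prod_{b_j\notin\cC_1}|b_0-b_j|$.
\end{proof}

\subsection{From the product estimate to stable matching}

\begin{proof}[Proof of Theorem~\ref{T1}]
\emph{Step 1: the product estimate.}
Fix $k$. If $x_k^1$ is one of the $x_m^2$, then $\Pi_k^x=0$. Otherwise, merge coinciding points, and write the function $w$ of Lemma~\ref{transfer} in the form \eqref{w} with distinct points, $b_0=x_k^1$ and $f_0=\lambda_k^1$. Since $K$ is bounded, $\Pi_k^x\le C\Pi$.

Put $\eta=r/(4M)$. The unit ball of $H_0^1(0,T)$ has a finite $\eta$-net for the $L^2$ norm consisting of functions $\psi\in C_c^\infty(0,T)$. For each of them, insert the control of Proposition~\ref{annih} into \eqref{dual}. The initial term and the terms with $j\ge1$ vanish. Hence
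\[
\Pi\Bigl|\int_0^T\lambda_k^1\psi\,dt\Bigr|\le C\eps+\eta M\Pi.
\]
It follows that $r\Pi\le\Pi\|\lambda_k^1\|_{H^{-1}}\le C\eps+2\eta M\Pi$. Since $2\eta M=r/2$, this proves \eqref{prodx}.

\emph{Step 2: matching.}
If $c$ is small, then $\Pi_k^x<(\delta/4)^{2N-1}$ for every $k$. Each of the $N$ disjoint balls $B(x_k^1,\delta/4)$ therefore contains a point $x_{\sigma(k)}^2$. This accounts for all the competitor's points. Apart from $|x_k^1-x_{\sigma(k)}^2|$, every factor in $\Pi_k^x$ is at least $3\delta/4$. Thus
\begin{equation}\label{match}
|x_k^1-x_{\sigma(k)}^2|\le(3\delta/4)^{2-2N}\,\Pi_k^x,
\end{equation}
and \eqref{locx} follows.
\end{proof}

\section{Stability of the drift strengths}\label{S4}

The rates \eqref{rates} express that time frequency $\tau$ can be recovered at cost $e^{C\sqrt{|\tau|}}$. We first propagate the data to a shell around each source and then reach the source by a local probe.

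\subsection{Local adjoint probes}

\begin{lemma}\label{local}
There are $r_0,p_0,C_0,C>0$ such that, for every $c\in K$, there is a function $Z(p,x)$, holomorphic for $\operatorname{Re}p\ge p_0$ and smooth for $x\in B(c,r_0)$, with
\begin{equation}\label{Z}
(\cL^*+p)Z=0,\qquad Z(p,c)=1,\qquad |Z|+|\nabla Z|\le Ce^{C_0\sqrt{|p|}}.
\end{equation}
If the coefficients are analytic near $K$, then $Z$ can be chosen entire in $p$, with \eqref{Z} valid for all $p\in\mathbb C$.
\end{lemma}

\begin{proof}
\emph{Analytic coefficients.}
Introduce a scalar variable $z$. Solve $(\cL^*+\partial_z^2)Y=0$ with Cauchy data $Y=\cosh(z\sqrt p)$ and $\partial_nY=0$ on $\{x_n=c_n\}$. By the linear Cauchy--Kovalevskaya theorem \cite[Section~9.4]{Hor}, $Y$ is holomorphic in a polydisc about $(0,c)$ that is independent of the data. It is bounded there by a constant times the supremum of the data over $|z|\le1$, and hence by $Ce^{\sqrt{|p|}}$. The radius and the constant are uniform for $c\in K$, and $Y$ is entire in $p$. Uniqueness gives $\partial_z^2Y=pY$. Take $Z=Y|_{z=0}$.

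\emph{Smooth coefficients.}
We use a WKB construction on a small ball $B$ about $c$. All choices are uniform for $c\in K$. Solve $a\nabla\phi\cdot\nabla\phi=1$ with $\phi$ real and $\phi(c)=0$, and set
\[
X=2a\nabla\phi\cdot\nabla+\dv(a\nabla\phi)+A\cdot\nabla\phi.
\]
Then $e^{-\zeta\phi}\cL^*e^{\zeta\phi}=\cL^*-\zeta X-\zeta^2$ for $\zeta\in\mathbb C$. Solve the transport equations $Xv_0=0$, $v_0(c)=1$, and $Xv_j=\cL^*v_{j-1}$ for $1\le j\le L:=n+2$. With $\kappa=\sqrt p$ and $v=\sum_{j\le L}\kappa^{-j}v_j$, we get
\[
(\cL^*+p)(e^{\kappa\phi}v)=\kappa^{-L}e^{\kappa\phi}\cL^*v_L.
\]
Let $\zeta=\kappa-\beta$, with $\beta>0$ to be chosen. The function $e^{\kappa\phi}v+e^{\zeta\phi}y$ is an exact solution if
\[
\bigl[\zeta^{-1}(\cL^*+\beta^2)-X+2\beta\bigr]y=-\zeta^{-1}\kappa^{-L}e^{\beta\phi}\cL^*v_L.
\]
For $y\in H_0^1(B)$, integration by parts gives $|\operatorname{Re}(Xy,y)|\le C\|y\|^2$. Choose first $\beta$ and then $p_0$ large. For $\operatorname{Re}p\ge p_0$ we then have $|\arg\zeta|\le\pi/3$, and the real part of the quadratic form of the operator in brackets is at least $c|\zeta|^{-1}\|\nabla y\|^2+\|y\|^2$.

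The Lax--Milgram theorem gives a solution $y\in H_0^1(B)$, holomorphic in $p$, with $\|y\|_{L^2}\le C|\kappa|^{-L}$. In interior elliptic estimates each derivative costs a factor $|\kappa|$. On a smaller ball, therefore, $\|y\|_{C^1}\le C\|y\|_{H^{n+1}}\le C|\kappa|^{-1}$. The exact solution equals $1+O(|\kappa|^{-1})$ at $c$. Increase $p_0$ and divide by this value.
\end{proof}

\subsection{Proof of the logarithmic estimates}

\begin{proposition}\label{str}
Let $n\ge2$, and let $w$ be given by \eqref{w} with points $b_j$ at mutual distances at least $\delta/2$. Suppose that $\|w_0\|_{L^2}\le M$, $\|f_j\|_{H^s(0,T)}\le M$ and $\|w\|_{L^2((0,T)\times\omega)}\le\eps$. If $w_0=0$, or if the coefficients are analytic near $K$, then the $f_j$ satisfy \eqref{rates}.
\end{proposition}

\begin{proof}
We may assume that $\eps$ is positive and small. In the nonanalytic case, replace $w,f_j,\cL$ by $e^{-p_0t}w$, $e^{-p_0t}f_j$, $\cL+p_0$, so that \eqref{Z} holds for $\operatorname{Re}p\ge0$. Fix a small $\rho<r_0/2$, depending on $\delta$, such that the balls $B(b_j,4\rho)$ are disjoint and lie in $U$. Let $\mathcal A_j=\{\rho\le|x-b_j|\le2\rho\}$.

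\emph{Step 1: propagation to the shells.}
Call $\psi$ \emph{admissible} if it vanishes for $t\ge T$, vanishes also for $t\le0$ unless $w_0=0$, and satisfies
\[
\|\psi\|_*:=\int_\R e^{\sqrt{|\xi|}}|\widehat\psi(\xi)|\,d\xi<\infty.
\]
We claim that there is $\theta\in(0,1)$ such that, for all admissible $\psi$,
\begin{equation}\label{shell}
\Bigl|\int_0^Tw(t,x)\psi(t)\,dt\Bigr|\le C\eps^\theta\|\psi\|_*,\qquad x\in\mathcal A_j.
\end{equation}
We pass to an elliptic equation by a known device; compare \cite{CRV,EZ}. For $|z|<1$, put
\[
\Psi(t,z)=\sum_{i\ge0}\frac{z^{2i}}{(2i)!}\psi^{(i)}(t),\qquad V(z,x)=\int_0^Tw(t,x)\Psi(t,z)\,dt.
\]
The series converges with all its derivatives. We have $|\Psi|\le\|\psi\|_*$ and $\partial_t\Psi=\partial_z^2\Psi$, and the time support of $\Psi$ lies in that of $\psi$. Integration by parts produces no endpoint terms, so $(-\partial_z^2+\cL)V=0$ for $x\notin\{b_i\}$.

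Uniformly in $z$, we have $\|V(z)\|_{L^2(\omega)}\le C\eps\|\psi\|_*$. By (F1), the $L^2$ norm of $V(z)$ outside the balls $B(b_i,\rho/2)$ is at most $C\|\psi\|_*$. Join the centre of $\omega$ to $x\in\mathcal A_j$ by a path of bounded length in a fixed compact subset of $\tG$. Since $n\ge2$, any passage through a ball $B(b_i,\rho)$ can be replaced by an arc on its boundary. Apply (F5) a bounded number of times to small balls centred on this path in $\{z=0\}$, and finish with an interior estimate. This gives \eqref{shell}, with $C$ and $\theta$ independent of the positions of the points.

\emph{Step 2: time cutoffs.}
Let $0<\vartheta\le T/4$. Set $b=e(C_0+2)/2$, $m=\lceil4b^2/\vartheta\rceil$ and $a_i=b^2/i^2$, so that $\sum_{i>m}a_i\le\vartheta/4$. Following \cite[Theorem~1.3.5]{Hor}, let $\chi$ be the convolution of $\mathbf1_{[\vartheta/2,T-\vartheta/2]}$, a standard mollifier of radius $\vartheta/4$, and all the functions $(2a_i)^{-1}\mathbf1_{[-a_i,a_i]}$ with $i>m$. Then $\supp\chi\subset[0,T]$, $\chi=1$ on $[\vartheta,T-\vartheta]$, and $|\chi^{(i)}|\le C_i\vartheta^{-i}$.

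The $i$th box has Laplace transform bounded by $e^{a_i|\operatorname{Re}p|}\min\{1,(a_i|p|)^{-1}\}$. Each index with $m<i\le b\sqrt{|p|}/e$ thus contributes a factor $e^{-2}$. Hence
\begin{equation}\label{cut}
\Bigl|\int e^{pt}\chi(t)\,dt\Bigr|\le C\exp\bigl(T(\operatorname{Re}p)_++C/\vartheta-(C_0+2)\sqrt{|p|}\bigr),\qquad p\in\mathbb C.
\end{equation}

\emph{Step 3: low-frequency estimate.}
Fix $j$ and $\tau\in\R$. Take $Z$ from Lemma~\ref{local} with $c=b_j$, and define
\[
\varphi(t,x)=\frac1{2\pi\mathrm i}\int_{\mathrm i\R}e^{-pt}Z(p,x)\Bigl(\int e^{(p-\mathrm i\tau)t'}\chi(t')\,dt'\Bigr)dp.
\]
Then $(-\partial_t+\cL^*)\varphi=0$ and $\varphi(t,b_j)=\chi(t)e^{-\mathrm i\tau t}$. By \eqref{Z} and \eqref{cut}, moving the contour to the right shows that $\varphi=0$ for $t\ge T$. If $Z$ is entire, moving it to the left shows that $\varphi=0$ for $t\le0$.

Choose $\zeta\in C_c^\infty(B(b_j,2\rho))$ equal to $1$ on $B(b_j,\rho)$, and set $h=[\cL^*,\zeta]\varphi$. This function is supported in $\R\times\mathcal A_j$. For each $x$, the function $h(\cdot,x)$ is admissible, and \eqref{Z} and \eqref{cut} give
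\[
\|h(\cdot,x)\|_*\le Ce^{C/\vartheta+(C_0+1)\sqrt{|\tau|}}.
\]
On $(0,T)$ the adjoint solution with right-hand side $h$ is $\zeta\varphi$, and the initial term in \eqref{dual} vanishes. Combining \eqref{dual} with \eqref{shell}, we obtain
\begin{equation}\label{low}
|\widehat{\chi f_j}(\tau)|=\Bigl|\int_{\mathcal A_j}\int_0^Twh\,dt\,dx\Bigr|\le C\eps^\theta e^{C/\vartheta+C\sqrt{|\tau|}}.
\end{equation}

\emph{Step 4: high frequencies and the endpoints.}
Multiplication by $\chi$ has norm at most $C\vartheta^{-i}$ on $H^i(\R)$ for each integer $i\ge0$. By extension and interpolation, $\|\chi f_j\|_{H^s(\R)}\le C\vartheta^{-s}$. Choose $C_1$ large and $c_1$ small. For $\vartheta\ge C_1/\ell$ and $|\tau|\le R:=c_1\ell^2$, the right side of \eqref{low} is at most $Ce^{-\theta\ell/2}$. Plancherel's theorem then gives
\begin{equation}\label{both}
\|f_j\|_{L^2(\vartheta,T-\vartheta)}\le C\ell e^{-\theta\ell/2}+C(\vartheta R)^{-s}\le C(\vartheta\ell^2)^{-s}.
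\end{equation}
Taking $\vartheta$ fixed proves the first estimate in \eqref{rates}.

For the second, take $\vartheta=C_1/\ell$. By the Bramble--Hilbert lemma for real orders \cite{DS}, there is a polynomial $P$ of degree less than $s$ with $\|f_j-P\|_{L^2(0,2\vartheta)}\le C\vartheta^sM$. By scaling, $\|P\|_{L^2(0,\vartheta)}\le C\|P\|_{L^2(\vartheta,2\vartheta)}$. Therefore
\[
\|f_j\|_{L^2(0,\vartheta)}\le C\|f_j\|_{L^2(\vartheta,2\vartheta)}+C\vartheta^s\le C\ell^{-s}.
\]
The same argument applies at $T$, and \eqref{both} covers the rest of the interval.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
The function $w$ of Lemma~\ref{transfer} has the source
\[
\sum_kf_k\,\delta_{x_{\sigma(k)}^2}+\sum_k\lambda_k^1\bigl(\delta_{x_k^1}-\delta_{x_{\sigma(k)}^2}\bigr).
\]
By (F1), $\Phi(t,x,\cdot)$ is Lipschitz on $K$, uniformly for $t\le T$ and $x\in\omega$. By \eqref{locx}, the second sum therefore contributes at most $C\eps$ in $L^2((0,T)\times\omega)$. Remove it. The points $x_m^2$ are $\delta/2$-separated, so Proposition~\ref{str} applies with $C\eps$ in place of $\eps$.
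\end{proof}

\begin{remark}\label{zero}
Suppose that $u_0^1=u_0^2$ and that the zero extensions of the $f_k$ are bounded in $H^s(-1,T)$. Then Proposition~\ref{str} can be applied on $(-1,T)$, which allows $I=(0,T_0)$. If moreover $f_k=0$ after $T_0$, we get $\|f_k\|_{L^2(0,T)}\le C\ell^{-2s}$. For $N=s=1$ and $n\in\{2,3\}$ this is the rate in \cite{HJKT,LW}.
\end{remark}

\section{Stability of the diffusion sources}\label{S5}

Here $n\ge1$. It\^o's isometry lets us treat each measure $\fm_t$ separately.

\begin{lemma}[Moment estimate]\label{mom}
Let $J\ge1$ and $\tau>0$. Every signed measure $\fm$ carried by at most $J$ points of $K$ satisfies
\[
\mathcal M:=\max_{|\alpha|<J}|\fm(x^\alpha)|\le C(J,\tau)\|\Phi\fm\|_{L^2((0,\tau)\times\omega)}.
\]
\end{lemma}

\begin{proof}
Let $b_1,\dots,b_J\in K$ carry $\fm$, with repetitions allowed. For $v\in C^{J-1}(\R^n)$, the Kergin polynomial
\[
\sum_{j=0}^{J-1}\int_{\Delta_j}D^jv(t_0b_1+\dots+t_jb_{j+1})(x-b_1,\dots,x-b_j)\,dt
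\]
agrees with $v$ at each $b_i$ \cite{Ker,Mic}. Here $\Delta_j$ is the standard simplex, of volume $1/j!$. It follows that
\begin{equation}\label{kergin}
|\fm(v)|\le C\|v\|_{C^{J-1}(\R^n)}\,\mathcal M.
\end{equation}

Fix $\zeta\in C_c^\infty(U)$ equal to $1$ near $K$. We claim that each $\zeta x^\alpha$ is a $C^{J-1}$ limit of functions $\zeta\varphi_h(0)$ with $h\in L^2((0,\tau)\times\omega)$. By the Hahn--Banach theorem, it suffices to show that a distribution $F$ with compact support in $U$ is zero if it annihilates all these $\varphi_h(0)$. The solution $Y(t,x)=\langle F,\Phi(t,x,\cdot)\rangle$ then vanishes on $(0,\tau)\times\omega$, and hence on $(0,\tau)\times\tG$ by (F4). Thus $\langle F,S^*(t)\phi\rangle=0$ for $\phi\in C_c^\infty(\tG)$ and $0<t<\tau$. Such a $\phi$ is in the domain of every power of $\cL^*$, so $S^*(t)\phi\to\phi$ in $C^\infty_{\rm loc}(\tG)$ as $t\to0$. Hence $F=0$.

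Given $\eta>0$, we can therefore fix $h_\alpha$, independently of $\fm$, with $\|\zeta(x^\alpha-\varphi_{h_\alpha}(0))\|_{C^{J-1}}\le\eta$. By \eqref{kergin},
\[
|\fm(x^\alpha)|\le\Bigl|\iint h_\alpha\,\Phi\fm\Bigr|+C\eta\mathcal M.
\]
Choose $\eta$ with $C\eta\le1/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T3}]
Let $J$ be the total number of diffusion sources in the two configurations. By Lemmas~\ref{transfer} and~\ref{mom}, every polynomial $V$ of degree less than $J$, with coefficients bounded by $\Lambda$, satisfies
\begin{equation}\label{pol}
\|\fm_{\cdot}(V)\|_{T_0}\le C\Lambda\eps.
\end{equation}
If $\Pi_l^y\ne0$, take $V(x)=\prod_b(x-b)\cdot(y_l^1-b)/|y_l^1-b|$, where $b$ runs through the other $J-1$ listed points. Its coefficients are bounded and $\fm_t(V)=\gamma_l^1(t)\Pi_l^y$. This proves \eqref{prody}.

The matching argument that led to \eqref{match} now gives a permutation $\sigma$ such that $d_l:=|y_l^1-y_{\sigma(l)}^2|$ satisfies
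\[
d_l<\delta/4,\qquad \|\gamma_l^1\|_{T_0}\,d_l\le C\delta^{2-2N}\eps.
\]
This contains the location estimate. For the strength, put $y=y_{\sigma(l)}^2$ and take $V(x)=\prod_b(x-b)\cdot(y-b)/|y-b|^2$, where $b$ runs through the $2N-2$ listed points outside the matched pair. These satisfy $|y-b|\ge\delta/2$. Thus $\Lambda\le C\delta^{2-2N}$ and $|V(y_l^1)-1|\le Cd_l/\delta$. Since $\fm_t(V)=\gamma_l^1(t)V(y_l^1)-\gamma_{\sigma(l)}^2(t)$, estimate \eqref{pol} gives
\[
\|\gamma_l^1-\gamma_{\sigma(l)}^2\|_{T_0}\le C\delta^{2-2N}\eps+C\delta^{-1}d_l\|\gamma_l^1\|_{T_0}\le C\delta^{1-2N}\eps.\qedhere
\]
\end{proof}

\section{Optimality of the estimates}\label{S6}

\begin{proof}[Proof of Theorem~\ref{T4}]
Fix a closed ball in $K\cap G$ with centre $b$, and a unit vector $\mathbf e$. In the examples for (a) and (b) the errors are nonzero, so $\eps>0$ by Theorems~\ref{T1}--\ref{T3}.

\textbf{Part I: powers of $\delta$.}
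Let $0<d\le\delta/8$. Place the reference sources at $b+k\delta\mathbf e$ and the competing ones at $b+(k\delta+d)\mathbf e$, for $0\le k<N$. List all these points as $b+t_j\mathbf e$, with $t_0=0$, and set
\[
\pi_j=\prod_{i\ne0}(t_0-t_i)\Big/\prod_{i\ne j}(t_j-t_i).
\]
Each of these products has modulus comparable to $d\delta^{2N-2}$. Thus $|\pi_j|$ is bounded above and below in terms of $N$ alone. In the chosen channel, assign the constant strength $\pi_j$ to a reference source and $-\pi_j$ to a competing one.

The sum $\sum_j\pi_j\Phi_G(t,\xi,b+t_j\mathbf e)$ equals $\prod_{i\ne0}(t_0-t_i)$ times a divided difference of order $2N-1$. By (F1), that divided difference is bounded for $t\le T$ and $\xi\in\partial G$. Hence $\eps\le Cd\delta^{2N-2}$, while the location error is $d$. If $N\ge2$, the reference source at $b$ has strength $1$, and its partner has strength
\[
\prod_{t_i\ge\delta}(1-d/t_i)^{-1}\ge1+d/\delta.
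\]
Letting $d\to0$ proves (a).

\textbf{Part II: logarithmic rates.}
Let the configurations differ only by a function $f$ in one drift strength. By the construction leading to \eqref{cut}, there is a real $\chi\ne0$ supported in $I$ with $|\widehat\chi(\xi)|\le Ce^{-\sqrt{|\xi|}}$. With $p_1$ from Lemma~\ref{agmon}, take
\[
f(t)=R^{-s}e^{p_1t}\chi(t)\cos Rt,\qquad R\to\infty.
\]
Then $\|f\|_{H^s}\le C$ and $\|f\|_{L^2(I)}\ge cR^{-s}$. Plancherel's theorem and Lemma~\ref{agmon} give
\[
\eps^2\le C\int_\R e^{-c\sqrt{|\xi|}}e^{-2\sqrt{|\xi-R|}}\,d\xi\le Ce^{-c'\sqrt R}.
\]
Thus $\ell\ge c\sqrt R$, and $\|f\|_{L^2(I)}\ge c\ell^{-2s}$.

Next take $f(t)=\vartheta^{s-1/2}\chi((T-t)/\vartheta)$, with $0\ne\chi\in C_c^\infty(0,1)$ and $\vartheta\to0$. Then $\|f\|_{H^s}\le C$ and $\|f\|_{L^2}=c\vartheta^s$. The Gaussian bound in (F1) gives $\eps\le Ce^{-c/\vartheta}$, so $\|f\|_{L^2}\ge c\ell^{-s}$. This proves (b). By \eqref{split}, the same bound on $\eps$ holds when this $f$ perturbs a diffusion strength, which proves the last assertion.
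\end{proof}

\begin{remark}[The geometric hypotheses]\label{nec}
Theorem~\ref{T1} fails for $n=1$. Let $b_0<b_1$ be points of $G$ and $\kappa=\pi/(b_1-b_0)$. The function $e^{-\kappa^2t}\sin(\kappa(x-b_0))\mathbf1_{(b_0,b_1)}(x)$ vanishes near $\partial G$ and solves the heat equation with source $-\kappa e^{-\kappa^2t}(\delta_{b_0}+\delta_{b_1})$.

Nor can the sources be allowed to approach the unobserved boundary. For $\cL=-\Delta$, the kernel $\Phi_G(t,\xi,\cdot)$ with $\xi\in\Gamma$ extends evenly and smoothly across a flat piece of $\partial G\setminus\overline\Gamma$. Equal sources at normal distances $d$ and $2d$ from that piece then give $\eps=O(d^2)$.
\end{remark}

\appendix
\section{The direct problem and auxiliary estimates}\label{app}

The following standard facts hold in $G$ and in $\tG$. We state them for a bounded connected $C^2$ domain $D$.
\begin{enumerate}
\item[(F1)] The Neumann kernel satisfies $|\Phi_D(t,x,y)|\le Ct^{-n/2}e^{Ct-c|x-y|^2/t}$ \cite{Dan} and is continuous up to $\partial D$ for $t>0$. Extend it by zero to $t\le0$. Away from $\{t=0,\ x=y\}$, it is annihilated by $\partial_t+\cL_x$ and by $\partial_t+\cL_y^*$, and is smooth in the interior. By interior estimates, its $(t,y)$ derivatives are bounded for $t\le T$, $y$ in a compact subset of $D$, and $x\in\overline D$ with $|x-y|\ge c$.
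\item[(F2)] The adjoint generator has domain $\{v\in H^2(D):(a\nabla v+Av)\cdot\nu=0\}$ \cite{Gri}. It generates an analytic semigroup on a Hilbert space and so has maximal $L^2$ regularity. In particular, $\|\varphi_h\|_{L^2(0,T;H^2(D))}\le C\|h\|_{L^2((0,T)\times D)}$.
\item[(F3)] For every nonempty open $\omega\subset D$ and $\tau>0$, one has $\|S_D(\tau)v\|_{L^2(D)}\le C_{\omega,\tau}\|S_D(\cdot)v\|_{L^2((0,\tau)\times\omega)}$ \cite[Chapter~I]{FI}.
\item[(F4)] Let $\mathcal O$ be open and connected. A smooth solution of $(\partial_t+\cL)Y=0$ on $I\times\mathcal O$ that vanishes on $I\times\omega$, with $\omega\subset\mathcal O$ open and nonempty, vanishes identically \cite{SS}.
\item[(F5)] For each small $\rho>0$ there are $C>0$ and $\theta\in(0,1)$ such that solutions of $(-\partial_z^2+\cL)V=0$ satisfy $\|V\|_{L^2(B_{2\rho})}\le C\|V\|_{L^2(B_\rho)}^\theta\|V\|_{L^2(B_{4\rho})}^{1-\theta}$ for concentric balls in a fixed bounded subset of $\R^{n+1}$ \cite{Bru,LL}.
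\end{enumerate}

Away from the source points, and in particular on $\partial G$, the solution of \eqref{model} is defined by
\begin{equation}\label{mild}
u(t)=S_G(t)u_0+\sum_k\int_0^t\Phi_G(t-t',\cdot,x_k)\lambda_k(t')\,dt'+\sum_l\int_0^t\Phi_G(t-t',\cdot,y_l)\gamma_l(t')\,dW(t').
\end{equation}
This is the mild solution used in \cite{LW}. The first term lies in $L^2(0,T;H^1(G))$, and the kernels are bounded on $\partial G$ by (F1). Hence $\eps<\infty$ in every dimension.

\begin{lemma}\label{agmon}
For $y\in G$ there are $p_1,c,C>0$ such that $v_p=\int_0^\infty e^{-pt}\Phi_G(t,\cdot,y)\,dt$ satisfies $\|v_p\|_{L^2(\partial G)}\le Ce^{-c\sqrt{|p|}}$ whenever $\operatorname{Re}p=p_1$.
\end{lemma}

\begin{proof}
We use Agmon's weighted energy argument. Let $B(y,2\rho)\Subset G$, and let $\zeta\in C_c^\infty(B(y,\rho))$ equal $1$ near $y$. The function $v=(1-\zeta)v_p$ satisfies the Neumann condition and $(\cL+p)v=g$, with $g$ supported in $B(y,\rho)$. For large $p_1$, the Gaussian bound and interior estimates give $\|g\|_{L^2}\le C$.

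Let $\phi$ be a Lipschitz function equal to $0$ on $B(y,\rho)$ and to $1$ outside $B(y,2\rho)$. Put $\kappa=c\sqrt{|p|}$ and $V=e^{\kappa\phi}v$. Test the equation with $e^{2\kappa\phi}\bar v$ and take absolute values. Since $\operatorname{Re}p\ge0$, this gives
\[
\|\nabla V\|^2+|p|\|V\|^2\le C\bigl((1+\kappa)\|\nabla V\|\|V\|+(1+\kappa^2)\|V\|^2+\|g\|\|V\|\bigr).
\]
For small $c$ and large $p_1$ we conclude that $\|V\|_{H^1(G)}\le C$. Now take the trace.
\end{proof}

\end{document}
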